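\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assum}[theo]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\od}{\mathrm d}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Stable fluctuations in stochastic homogenization]{Stable fluctuations in stochastic homogenization with Poisson inclusions of unbounded size}
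\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the fluctuations in stochastic homogenization for media generated by Poisson balls of unbounded size. The equation is uniformly elliptic and in divergence form. The dimension $d\ge2$ and the contrast are arbitrary, and the volume of a ball is only assumed to be attracted to a stable law of index $\alpha\in(1,2]$. For $\alpha<2$ the fluctuations are not Gaussian: solutions, fluxes and the effective conductivity of a periodic sample have $\alpha$-stable limits, all driven by one scalar noise. This noise enters through the Clausius--Mossotti polarizability of a homogenized ball in the homogenized medium. For $\alpha=2$ the limits are Gaussian. In particular, the central limit theorem holds as soon as the volume has a finite second moment. For two-phase media this condition is also necessary for the variance to have its usual order.
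\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and main results}
Let $a$ be a stationary, ergodic and uniformly elliptic random conductivity on $\R^d$, $d\ge2$. For a smooth compactly supported vector field $f$ and a large parameter $L$, consider
\begin{equation}\label{eq:intro}
-\nabla\cdot\big(a(Lx)\nabla u_L\big)=\nabla\cdot f\quad\text{in }\R^d .
\end{equation}
As $L\to\infty$, the field $\nabla u_L$ converges weakly to $\nabla\bar u$, where $\bar u$ solves the same equation with a constant coefficient $\bar a$. The \emph{fluctuation problem} asks for a scale $\kappa_L$ such that
\begin{equation}\label{eq:intro-F}
\kappa_L^{-1}\int f'\cdot(\nabla u_L-\E\nabla u_L)
\end{equation}
has a non-trivial limit in law for test fields $f'$, and for a description of that limit. It has been solved for media with short-range dependence and for functions of strongly correlated Gaussian fields, with Gaussian limits in both cases.

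We solve it for a standard strongly correlated model outside these classes, the \emph{Poisson inclusion model}. Balls with independent random volumes are centred at the points of a Poisson process, and $a(x)$ is a function of the number of balls that cover $x$. The basic example is the two-phase \emph{Boolean medium}, where $a$ takes one value on the union of the balls and another value outside.

To describe the results, suppose that the volume of a ball exceeds $s$ with probability asymptotic to $c\,s^{-1-\beta/d}$, where $\beta>0$. The correlations of the Boolean medium then decay like $|x|^{-\beta}$. We prove that the right scale and the limit law are
\begin{equation}\label{eq:rates}
\kappa_L\asymp\begin{cases}
L^{-d\beta/(d+\beta)},&\text{stable limit of index }\alpha=1+\beta/d,\quad\text{if }\beta<d,\\
L^{-d/2}\sqrt{\log L},&\text{Gaussian limit},\quad\text{if }\beta=d,\\
L^{-d/2},&\text{Gaussian limit},\quad\text{if }\beta>d.
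\end{cases}
\end{equation}
For $\beta\le d$, the limit of \eqref{eq:intro-F} is $\int f'\cdot\nabla\mathcal U$, where
\begin{equation}\label{eq:P}
-\bar a\,\Delta\mathcal U=P\,\nabla\cdot(\xi_\alpha\nabla\bar u),\qquad
P:=\frac{d\,\bar a\,(\bar a^+-\bar a)}{\bar a^++(d-1)\bar a}.
\end{equation}
Here $\xi_\alpha$ is a scalar $\alpha$-stable white noise, and $\bar a^+$ is the homogenized conductivity of the medium in which every point is covered once more.

Theorem~\ref{thm:stable} proves this whenever the volume has infinite variance and lies in a stable domain of attraction of index $\alpha\in(1,2]$. It also approximates \eqref{eq:intro-F} in $L^1(\p)$ by an explicit compensated sum over the balls. Theorem~\ref{thm:gauss} proves the central limit theorem whenever the volume has finite variance. Both theorems also cover fluxes and periodic samples.

The proof writes the fluctuation as a pure jump martingale that reveals the balls one at a time, and treats its large and small jumps separately. For $\alpha<2$ the large jumps come from balls of radius about $L^{1/\alpha}$. Such a ball is huge compared with the microstructure and tiny compared with the sample, so it acts as a dipole in the homogenized medium. This produces the constant $P$.

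To discard the small jumps we need a moment of order \emph{strictly larger than $\alpha$} for the local energy of the solution. This is the main difficulty, since a region of size $r$ meets a ball of comparable size with probability as large as $r^{-\beta}$. We combine a stopping argument over such regions with Meyers' estimate. The first reaches every order below $\alpha$, and the second provides the gain (Proposition~\ref{prop:moment}).

\subsection{Literature overview}
For qualitative homogenization we refer to \cite{JKO94}. Variance bounds go back to Naddaf and Spencer \cite{NS98} and to Gloria and Otto \cite{GO11}. Central limit theorems for the effective conductance were proved in \cite{BSW14,GN16,No14,Ro16}, and for solutions in \cite{GM16}. Media with a finite range of dependence, which include Poisson balls of bounded size, are treated in \cite{AKM19,GO15}. Duerinckx, Gloria and Otto \cite{DGO20a} showed that the fluctuations of different observables are driven by one field, the homogenization commutator.

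For strong correlations in dimension $d\ge2$, the theory concerns functions of Gaussian fields. The pathwise structure was extended to them in \cite{DGO20b}. Duerinckx, Fischer and Gloria \cite{DFG22} obtained fractional Gaussian limits, at the scale $L^{-\beta/2}$ when correlations decay like $|x|^{-\beta}$ with $\beta<d$. In dimension one the equation can be integrated explicitly, and limits of Hermite type were found in \cite{GB12,LNZH18}.

Poisson inclusions with unbounded radii are a principal example for the multiscale functional inequalities of Duerinckx and Gloria \cite{DG17,DG20}. These give tools for concentration and normal approximation, and enter the regularity theory of \cite{GNO20}. Stable limits for linear functionals of heavy-tailed random balls are due to Kaj, Leskel\"a, Norros and Schmidt \cite{KLNS07}. Pointwise nonlinear functions of the covering number were studied by Surgailis \cite{Su24}.

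\subsection{Comparison to other works}
The closest result is that of \cite{DFG22}. By \eqref{eq:rates}, a Poisson medium with the same decay of correlations has a different fluctuation exponent and a different limit law, and its limiting noise is independent over disjoint regions. We know of no earlier stable limit theorem for \eqref{eq:intro} in dimension $d\ge2$, and of no earlier central limit theorem for this model under a second moment alone. In contrast with \cite{KLNS07,Su24}, our observables depend on the medium in a nonlocal way.

Several ideas are borrowed. Controlling fluctuations through the sensitivity to local changes comes from \cite{NS98,GO11}, and applying this to the difference of two functionals comes from \cite{DGO20a}. Lemma~\ref{lem:split} is a relative of the $p$-Poincar\'e inequality in \cite{Tr22}. Deducing a central limit theorem from the convergence of add-one costs follows Penrose and Yukich \cite{PY01}. The iteration in Appendix~\ref{app:reg} is that of Avellaneda and Lin \cite{AL87}, in the form given by Armstrong and Smart \cite{AS16}. The constant $P$ has the classical Clausius--Mossotti form; see \cite{DG16} for dilute random media.

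As is customary, observables are centred at their expectations. We do not estimate the deterministic bias, and we do not treat boundary value problems or the stationary whole-space corrector.

\subsection{Structure of the article}
Section~\ref{sec:prelim} fixes the setting and collects the tools. The main theorems are stated in Section~\ref{sec:main}, applied in Section~\ref{sec:appl} and proved in Section~\ref{sec:proofs}. Appendix~\ref{app:two} contains a qualitative two-scale expansion, and Appendix~\ref{app:reg} proves the moment bound for the local energy.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
We write $B_r(y)$ for an open ball and $B_r:=B_r(0)$. For a ball $B$, we let $(u)_B:=\fint_Bu$ and $\|u\|_B:=(\fint_B|u|^2)^{1/2}$. For matrices, $H:H':=\sum_{i,j}H_{ij}H'_{ij}$. A \emph{dyadic} number is an integer power of $2$. The parameter $L$ is always sufficiently large. Constants $C$ may depend on the law of the medium, on the data of the equations and on fixed exponents. They never depend on $L$, on the volume of an added ball, or on the realization.

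\subsection{The medium}
Fix $d\ge2$, $\Lambda\ge1$ and a function $\mathsf A\colon\{0,1,2,\dots\}\to[1,\Lambda]$. Let $\nu$ be a non-zero finite measure on $(0,\infty)$ with $\int v\,\nu(\od v)<\infty$. Let $\eta$ be a Poisson process on $\R^d\times(0,\infty)$ with intensity $\lambda(\od z):=\od y\,\nu(\od v)$. A point $z=(y,v)$ represents the open ball $B(z)$ with centre $y$ and volume $v$, whose radius is denoted by $r_v$. We set
\[
N(x):=\#\{z\in\eta:x\in B(z)\},\qquad a:=\mathsf A(N),\qquad a^+:=\mathsf A(N+1).
\]
The expected number of balls of radius larger than $\ell$ that meet a given ball of radius $\rho$ is at most
\begin{equation}\label{eq:hit}
C\int_{\{r_v>\ell\}}(\rho^d+v)\,\nu(\od v).
\end{equation}
The fields $a$ and $a^+$ are stationary, ergodic and isotropic in law. Their homogenized coefficients are therefore scalars $\bar a,\bar a^+\in[1,\Lambda]$, and we define $P$ by \eqref{eq:P}.

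The next assumption is in force only where it is mentioned. It says that the volume belongs to the domain of attraction of an $\alpha$-stable law.

\begin{assum}\label{ass:V}
For some $\alpha\in(1,2]$, the function $V(s):=\int_{(0,s]}v^2\nu(\od v)$ is regularly varying at infinity with index $2-\alpha$.
\end{assum}

The case $V(\infty)<\infty$ is included, with $\alpha=2$. Under Assumption~\ref{ass:V} we choose $b_L\to\infty$ with $L^dV(b_L)/b_L^2\to1$, and put
\[
\kappa_L:=b_L/L^d .
\]
We use the following classical facts \cite[Sections VIII.9 and XVII.5]{Fe71}. One has $b_L=L^{d/\alpha+o(1)}$, and $\int v^\gamma\nu(\od v)<\infty$ for $0\le\gamma<\alpha$. For $M\ge1$, and for $q=2$ or $q>\alpha$,
\begin{equation}\label{eq:karamata}
\lim_{L\to\infty}L^d\!\int_{v>Mb_L}\frac v{b_L}\,\nu(\od v)=\frac{2-\alpha}{\alpha-1}M^{1-\alpha},\qquad
\limsup_{L\to\infty}L^d\!\int_{v\le b_L}\Big(\frac v{b_L}\Big)^q\nu(\od v)<\infty .
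\end{equation}
Moreover, $\Psi^L(t):=L^d\int(e^{itv/b_L}-1-itv/b_L)\,\nu(\od v)$ converges for every $t\in\R$ to
\[
\Psi_\alpha(t):=\begin{cases}(2-\alpha)\int_0^\infty(e^{itv}-1-itv)\,v^{-1-\alpha}\,\od v&\text{if }\alpha<2,\\ -t^2/2&\text{if }\alpha=2.\end{cases}
\]
The \emph{stable white noise} $\xi_\alpha$ is the linear random functional with $\E e^{i\xi_\alpha(h)}=\exp\int\Psi_\alpha(h(x))\,\od x$ for $h\in L^1\cap L^\infty$.

\subsection{The class of equations and observables}
We treat two geometries together.
\begin{enumerate}
\item[\textbf{[W]}] \emph{Whole space.} Here $U:=\R^d$ and $N_L:=N$. Test functions are smooth with compact support.
\item[\textbf{[T]}] \emph{Torus.} Here $U:=[-\frac12,\frac12)^d$ with opposite faces identified. For $x\in LU$, the number $N_L(x)$ counts the points $(y,v)\in\eta$ with $y\in LU$ whose torus distance to $x$ is less than $r_v$. Test functions are smooth and periodic.
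\end{enumerate}
In both cases $a_L:=\mathsf A(N_L)$. A \emph{gradient} is an $L^2$-limit of gradients of test functions. Given test fields $f,g$, let $X_L\in L^2(U;\R^d)$ be the unique field such that
\begin{equation}\label{eq:X}
X_L-g\ \text{is a gradient},\qquad\nabla\cdot\big(a_L(L\,\cdot)X_L+f\big)=0 .
\end{equation}
Equation \eqref{eq:intro} is the case $g=0$. The energy estimate gives $\|X_L\|_{L^2(U)}\le C$. Let $\bar X$ solve \eqref{eq:X} with $\bar a$ in place of $a_L$. By Fourier transform, $\bar X\in L^2\cap L^\infty$.

For a second pair of test fields $f',g'$, denote the corresponding solutions by $Y_L$ and $\bar Y$. Our observable is the bounded random variable
\begin{equation}\label{eq:F}
F_L:=\int_U\big(f'\cdot X_L+g'\cdot a_L(L\,\cdot)X_L\big).
\end{equation}
Bold letters denote fields in microscopic coordinates, for instance $\bX_L:=X_L(\cdot/L)$ on $LU$.

In case [T], for $\sigma>0$, let $E_{L,\sigma}$ be the event that no ball of radius larger than $\sigma L$ meets the cube $LU$. By \eqref{eq:hit} and $\int v\,\nu(\od v)<\infty$,
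\begin{equation}\label{eq:E}
\p(E_{L,\sigma})\to1,\quad\text{and on }E_{L,\sigma}\text{ we have }N_L=N\text{ in }\{x\in LU:\operatorname{dist}(x,\partial(LU))>\sigma L\}.
\end{equation}

\subsection{Tools from homogenization}
Let $\Phi$ be the identity plus the gradient of the corrector of $a$ \cite[Chapter 7]{JKO94}. It is a stationary, square integrable matrix field. For $e\in\R^d$ one has $\curl\Phi e=0$ and $\nabla\cdot a\Phi e=0$. Almost surely, as $r\to\infty$,
\begin{equation}\label{eq:erg}
\Phi(r\,\cdot)\wto\Id,\qquad(a\Phi)(r\,\cdot)\wto\bar a\,\Id\qquad\text{in }L^2_{\rm loc}.
\end{equation}
By stationarity, the averages $\|\Phi\|_B^2$ over all balls $B$ form a uniformly integrable family.

We use the div--curl lemma \cite[Chapter 1]{JKO94}: if $Z_n\wto Z$ and $J_n\wto J$ in $L^2_{\rm loc}$, and if $\curl Z_n$ and $\nabla\cdot J_n$ are precompact in $H^{-1}_{\rm loc}$, then $Z_n\cdot J_n\to Z\cdot J$ as distributions. The following consequence is standard.

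\begin{lemm}\label{lem:H}
Almost surely, the following holds. Let $r_n\to\infty$, let $O\subset\R^d$ be open, and let $c_n\colon O\to[1,\Lambda]$ satisfy $(c_n-a(r_n\cdot))\Phi(r_n\cdot)\to0$ in $L^2_{\rm loc}(O)$. If $Z_n\wto Z$ in $L^2_{\rm loc}(O)$, and if $\curl Z_n$ and $\nabla\cdot c_nZ_n$ do not depend on $n$, then $c_nZ_n\wto\bar aZ$ in $L^2_{\rm loc}(O)$. The same holds for $a^+$ and $\bar a^+$, with the corrector of $a^+$.
\end{lemm}

\begin{proof}
By \eqref{eq:erg}, $c_n\Phi(r_n\cdot)e\wto\bar ae$, and the divergence of this field tends to zero in $H^{-1}_{\rm loc}(O)$. Along any subsequence where $c_nZ_n$ converges weakly, apply the div--curl lemma to both sides of $c_nZ_n\cdot\Phi(r_n\cdot)e=Z_n\cdot c_n\Phi(r_n\cdot)e$.
\end{proof}

We also need the qualitative two-scale expansion. A proof for our setting is in Appendix~\ref{app:two}.

\begin{lemm}\label{lem:two}
As $L\to\infty$, $\E\int_U|X_L(x)-\Phi(Lx)\bar X(x)|^2\,\od x\to0$.
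\end{lemm}

Two quantitative results are quoted.

\begin{prop}[Meyers \cite{Me63}]\label{prop:meyers}
There are $\delta,C>0$, depending only on $d$ and $\Lambda$, such that every weak solution of $-\nabla\cdot c\nabla u=\nabla\cdot k$ in $B_{2\rho}$, with $1\le c\le\Lambda$, satisfies
\[
\Big(\fint_{B_\rho}|\nabla u|^{2+2\delta}\Big)^{1/(2+2\delta)}\le C\|\nabla u\|_{B_{2\rho}}+C\|k\|_{L^\infty(B_{2\rho})}.
\]
\end{prop}

\begin{prop}[{\cite[Proposition 3.2]{AKM19}}]\label{prop:AKM}
There are $\theta_0,C>0$, depending only on $d$ and $\Lambda$, with the following property. Let $c\colon\R^d\to[1,\Lambda]$ be a stationary random field with unit range of dependence and homogenized matrix $\bar c$. Then there is a random variable $\mathcal X\ge1$ with $\E e^{\mathcal X/C}\le2$ such that, for every $R\ge\mathcal X$ and every $u\in H^1(B_R)$ with $\nabla\cdot c\nabla u=0$, some solution $h$ of $\nabla\cdot\bar c\nabla h=0$ in $B_{R/2}$ satisfies
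\[
\|u-h\|_{B_{R/2}}\le CR^{-\theta_0}\|u-(u)_{B_R}\|_{B_R}.
\]
\end{prop}

\subsection{Martingale representation}
Give the points of $\eta$ independent uniform labels $t\in[0,1]$. Let $\tilde\eta$ be the compensated measure of the labelled process, and let $\eta_{<t}$ consist of the points with label less than $t$. Let $\Pi_s$ be the law of a Poisson process with intensity $s\lambda$. For $K=K(z,\eta)$ in $L^1(\p\otimes\lambda)$, define
\[
\widehat K(t,z):=\int K(z,\eta_{<t}+\eta')\,\Pi_{1-t}(\od\eta'),\qquad I(K):=\int\widehat K\,\od\tilde\eta .
\]
Thus $\widehat K(t,z)$ is a predictable version of the conditional expectation of $K(z)$ given the past of $t$. For deterministic $K$ we have $I(K)=\int K\,\od(\eta-\lambda)$. If $\widehat K$ is square integrable, then It\^o's isometry and Jensen's inequality give
\begin{equation}\label{eq:iso}
\E I(K)^2=\E\iint\widehat K^2\,\od t\,\od\lambda\le\E\int K^2\,\od\lambda .
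\end{equation}
Let $D_zF:=F(\eta+\delta_z)-F(\eta)$. By the Clark--Ocone formula \cite{LP11}, if $F\in L^2(\p)$ and $DF\in L^1(\p\otimes\lambda)$, then $\widehat{DF}$ is square integrable and
\begin{equation}\label{eq:CO}
F-\E F=I(DF).
\end{equation}

\begin{lemm}\label{lem:split}
Let $\psi(t):=t^2$ for $|t|\le1$ and $\psi(t):=2|t|-1$ otherwise. For $K\in L^1(\p\otimes\lambda)$ and $J:=\E\int\psi(K)\,\od\lambda$, one has $\E|I(K)|\le J^{1/2}+2J$.
\end{lemm}

\begin{proof}
Since $\psi$ is convex, $\E\iint\psi(\widehat K)\,\od t\,\od\lambda\le J$. By the isometry, the integral of $\widehat K\mathbf 1_{\{|\widehat K|\le1\}}$ has second moment at most $J$. The integral of $\widehat K\mathbf 1_{\{|\widehat K|>1\}}$ has first absolute moment at most $2\E\iint|\widehat K|\mathbf 1_{\{|\widehat K|>1\}}\,\od t\,\od\lambda\le2J$.
\end{proof}

\section{Fluctuations via the response to a single ball}\label{sec:main}

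\subsection{The response matrix and the local energy}

\begin{defi}\label{def:T}
For $z=(y,v)$ let $a^z:=\mathsf A(N+\mathbf 1_{B(z)})$. For $X\in L^2(B(z);\R^d)$, let $\nabla w_X$ be the gradient on $\R^d$ that solves
\begin{equation}\label{eq:w}
\nabla\cdot\big(a^z\nabla w_X+(a^z-a)X\big)=0 .
\end{equation}
For $X,Y\in L^2(B(z);\R^d)$ set
\[
T_z(X,Y):=\int_{B(z)}(a^z-a)\,Y\cdot(X+\nabla w_X).
\]
The \emph{response matrix} $\Gamma(z)$ is given by $e'\cdot\Gamma(z)e:=T_z(\Phi e,\Phi e')$. For $y\in LU$, the form $T^L_z$ is defined in the same way on $LU$, using $N_L$ and the ball of radius $r_v$ in the metric of $LU$. In case [W], $T_z^L=T_z$.
\end{defi}

The field $y\mapsto\Gamma(y,v)$ is stationary. The first ingredient of our theorems is the response to a large ball.

\begin{prop}\label{prop:CM}
As $v\to\infty$, $v^{-1}\Gamma(0,v)\to P\,\Id$ in $L^1(\p)$.
\end{prop}

The second ingredient controls the small balls.

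\begin{prop}\label{prop:moment}
Under Assumption~\ref{ass:V} there is $p>\alpha$, depending only on $\alpha$, $d$ and $\Lambda$, such that
\[
\E\int_{LU}\Big(\int_{B_1(y)}|\bX_L|^2\Big)^p\od y\le CL^d .
\]
\end{prop}

\subsection{Volumes with infinite variance}
For $h\in L^1(U)\cap L^\infty(U)$, consider the compensated sum of volumes
\[
S_L(h):=\frac1{b_L}\int_{LU\times(0,\infty)}v\,h(y/L)\,(\eta-\lambda)(\od y,\od v).
\]

\begin{theo}\label{thm:stable}
Let Assumption~\ref{ass:V} hold with $V(\infty)=\infty$. In both geometries,
\begin{equation}\label{eq:pathwise}
\E\big|\kappa_L^{-1}(F_L-\E F_L)-P\,S_L(\bar X\cdot\bar Y)\big|\to0\qquad\text{as }L\to\infty .
\end{equation}
Consequently, $\kappa_L^{-1}(F_L-\E F_L)$ converges in law to $P\,\xi_\alpha(\bar X\cdot\bar Y)$, jointly for finitely many choices of $(f,g,f',g')$.
\end{theo}

\begin{rema}
Let $\alpha<2$ and $P\bar X\cdot\bar Y\not\equiv0$. The limit has infinite variance, so $\Var F_L/\kappa_L^2\to\infty$ by Fatou's lemma. Hence $(F_L-\E F_L)/\sqrt{\Var F_L}\to0$ in probability. Even a sharp variance estimate overstates the size of the fluctuations.
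\end{rema}

\subsection{Volumes with finite variance}
For a matrix $H\in\R^{d\times d}$, set
\[
Q(H):=\int_0^1\!\!\int\E\big[(H:\widehat\Gamma(t,(0,v)))^2\big]\,\nu(\od v)\,\od t .
\]

\begin{theo}\label{thm:gauss}
The following assertions hold in both geometries.
\begin{enumerate}[\rm(1)]
\item If $\int v^2\nu(\od v)<\infty$, then $Q$ is finite, and $L^{d/2}(F_L-\E F_L)$ converges in law to a centred Gaussian variable with variance $\int_UQ(\bar Y\otimes\bar X)$. The variances converge as well. Finitely many observables converge jointly, with covariances given by polarization.
\item If $\int v^2\nu(\od v)=\infty$ and $P\bar X\cdot\bar Y\not\equiv0$, then $L^d\Var F_L\to\infty$. No regular variation is needed here.
\end{enumerate}
\end{theo}

\section{Applications}\label{sec:appl}

\subsection{Solutions, commutators and effective conductivity}
Assume the hypotheses of Theorem~\ref{thm:stable}.

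In case [W], take $g=g'=0$. Then $X_L=\nabla u_L$ solves \eqref{eq:intro}, and $\bar Y=\nabla\bar u'$ with $-\bar a\Delta\bar u'=\nabla\cdot f'$. The limit of \eqref{eq:intro-F} is $P\xi_\alpha(\nabla\bar u\cdot\nabla\bar u')$, which is the weak formulation of \eqref{eq:P}.

For $f'=-\bar ag'$ one has $\bar Y=g'$. Hence the commutator $(a_L(L\,\cdot)-\bar a)X_L$, centred and divided by $\kappa_L$, converges to $P\xi_\alpha\bar X$ in finite-dimensional distributions. As in \cite{DGO20a}, it depends locally on the homogenized solution.

In case [T], take $f=f'=0$, $g=e_j$ and $g'=e_i$. Then $F_L$ is the entry $(i,j)$ of the effective conductivity matrix $\bar a_L$ of the periodic sample.

\begin{coro}
Under the hypotheses of Theorem~\ref{thm:stable}, $\kappa_L^{-1}(\bar a_L-\E\bar a_L)$ converges in law to $P\xi_\alpha(\mathbf 1_U)\,\Id$. Moreover,
\[
\E\bigg|\bar a_L-\E\bar a_L-P\Big(L^{-d}\sum_{(y,v)\in\eta,\ y\in LU}v-\int v\,\nu(\od v)\Big)\Id\bigg|=o(\kappa_L).
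\]
\end{coro}

Thus the leading random error of a periodic sample is isotropic, and it is determined by the total volume of the balls alone.

\subsection{The Boolean medium}

\begin{coro}
Let $\mathsf A(0)=a_0$ and $\mathsf A(n)=a_1\ne a_0$ for $n\ge1$, and suppose that $\bar X\cdot\bar Y\not\equiv0$. Then $P\ne0$, and the limits in Theorems~\ref{thm:stable} and \ref{thm:gauss}{\rm(1)} are non-degenerate. If $\nu((s,\infty))\sim cs^{-1-\beta/d}$ with $c,\beta>0$, then \eqref{eq:rates} holds.
\end{coro}

\begin{proof}
Both phases have positive volume fraction, and $(\E a^{-1})^{-1}\le\bar a\le\E a$. So $\bar a$ lies strictly between $a_0$ and $a_1=\bar a^+$, and $P\neq0$.

By isotropy, $\E\Gamma(0,v)=c(v)\Id$. Jensen's inequality gives $Q(H)\ge(\operatorname{tr}H)^2\int c(v)^2\nu(\od v)$, so it suffices to show that $c(v)\ne0$. Use formula \eqref{eq:var} below, at the minimizer if $a_1>a_0$ and with $\varphi=0$ if $a_1<a_0$. It shows that $T_z(X,X)$ has the sign of $a_1-a_0$, and vanishes only if $(a^z-a)X=0$. If $c(v)=0$, then by stationarity $\Phi$ vanishes on the uncovered set, so that $a\Phi=a_1\Phi$. The columns of $\Phi$ are then stationary, curl-free and divergence-free, which forces $\Phi=\Id$. This is a contradiction.

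Finally, $V(s)\asymp s^{1-\beta/d}$ if $\beta<d$, $V(s)\asymp\log s$ if $\beta=d$, and $V(\infty)<\infty$ if $\beta>d$. This gives \eqref{eq:rates}.
\end{proof}

\section{Proofs of results in Section~\ref{sec:main}}\label{sec:proofs}

\subsection{The effect of one ball}

\begin{lemm}\label{lem:T}
Let $z=(y,v)$. Below, $\|\cdot\|$ is the $L^2$-norm on the ball associated with $z$.
\begin{enumerate}[\rm(1)]
\item The form $T_z$ is symmetric, $|T_z(X,Y)|\le C\|X\|\|Y\|$, and
\begin{equation}\label{eq:var}
T_z(X,X)=\min_{\nabla\varphi}\int\big((a^z-a)|X+\nabla\varphi|^2+a|\nabla\varphi|^2\big),
\end{equation}
with minimizer $\nabla w_X$. The same holds for $T_z^L$.
\item In case {\rm[T]}, let $\rho\ge4r_v$, $B_\rho(y)\subset LU$, and $N_L=N$ on $B_\rho(y)$. Then
\[
|T^L_z(X,Y)-T_z(X,Y)|\le\frac{C\|X\|\|Y\|}{\log(\rho/r_v)} .
\]
\item $D_zF_L=L^{-d}\,T_z^L(\bX_L,\bY_L)$ if $y\in LU$, and $D_zF_L=0$ otherwise.
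\end{enumerate}
\end{lemm}

\begin{proof}
(1) The energy estimate for \eqref{eq:w} gives $\|\nabla w_X\|_{L^2}\le\Lambda\|X\|$, and the bound follows. Testing the equation for $w_Y$ with $w_X$ gives the symmetric expression
\[
T_z(X,Y)=\int(a^z-a)X\cdot Y-\int a^z\nabla w_X\cdot\nabla w_Y .
\]
The integrand in \eqref{eq:var} equals $(a^z-a)|X|^2+2(a^z-a)X\cdot\nabla\varphi+a^z|\nabla\varphi|^2$. The functional is therefore strictly convex, its Euler--Lagrange equation is \eqref{eq:w}, and its minimum is $T_z(X,X)$.

(2) Let $T^\rho(X)$ be the minimum in \eqref{eq:var} over $\varphi\in H_0^1(B_\rho(y))$. It is the same for both media, and $T^\rho(X)\ge T_z(X,X)$. Consider the annuli $B_{2s}(y)\setminus B_s(y)$ with $s=2^jr_v\le\rho/2$, $j\ge0$. On one of them, the integral of $|\nabla w_X|^2$ is at most $C\|X\|^2/\log(\rho/r_v)$. Let $\bar w$ be the mean of $w_X$ on this annulus. Let $\chi$ be a cut-off function equal to $1$ on $B_s(y)$, supported in $B_{2s}(y)$, with $|\nabla\chi|\le C/s$.

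Take $\varphi=\chi(w_X-\bar w)$. Compared with $w_X$, the integrand in \eqref{eq:var} is unchanged in $B_s(y)$ and does not increase outside $B_{2s}(y)$. The annulus is connected because $d\ge2$, so Poincar\'e's inequality yields
\[
T^\rho(X)\le T_z(X,X)+C\|X\|^2/\log(\rho/r_v).
\]
The same bounds hold for $T_z^L$, and polarization gives the claim.

(3) Let $y\in LU$ and drop the index $L$. Let $\bX^z$ be the solution after $z$ has been added. Then $\bX^z-\bX$ is a gradient and $a^z\bX^z-a\bX$ is divergence-free, so $\bX^z=\bX+\nabla w_{\bX}$. We have
\[
L^dD_zF=\int\mathbf f'\cdot(\bX^z-\bX)+\int\mathbf g'\cdot(a^z\bX^z-a\bX).
\]
By the equation for $\bY$, we may replace $\mathbf f'$ by $-a\bY$. Since $\bY-\mathbf g'$ is a gradient, we may replace $\mathbf g'$ by $\bY$. The sum becomes $\int(a^z-a)\bY\cdot\bX^z$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:CM}}
By Lemma~\ref{lem:T}(1), $v^{-1}\Gamma(0,v)$ is uniformly integrable. It suffices to prove almost sure convergence. Fix $e,e'\in\R^d$, and let $z=(0,v)$ and $r=r_v\to\infty$. Put
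\[
c_r:=a^z(r\,\cdot),\qquad W_r:=(\nabla w_{\Phi e})(r\,\cdot),\qquad Z_r:=\Phi(r\,\cdot)e+W_r,\qquad Z_r':=\Phi(r\,\cdot)e' .
\]
The fields $Z_r$ and $Z'_r$ are curl-free, while $c_rZ_r$ and $a(r\,\cdot)Z'_r$ are divergence-free. By the energy estimate and \eqref{eq:erg}, $W_r$ is bounded in $L^2(\R^d)$.

Let $\nabla w$ be the weak limit of $W_r$ along a subsequence. Apply Lemma~\ref{lem:H} with $a^+$ inside $B_1$, and with $a$ outside its closure. We obtain
\[
c_rZ_r\wto\bar c\,(e+\nabla w)\quad\text{in }L^2_{\rm loc}(\R^d),\qquad\bar c:=\bar a^+\mathbf 1_{B_1}+\bar a\,\mathbf 1_{\R^d\setminus B_1}.
\]
Hence $\nabla\cdot\bar c(e+\nabla w)=0$. This equation has a unique gradient solution, given by
\[
w(x)=-\mu\,\frac{e\cdot x}{\max\{1,|x|\}^d},\qquad\mu:=\frac{\bar a^+-\bar a}{\bar a^++(d-1)\bar a}.
\]
Indeed, $w$ is continuous and harmonic off the unit sphere, and continuity of the normal flux reads $\bar a^+(1-\mu)=\bar a(1+(d-1)\mu)$. So the whole family converges.

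Let $\chi\in C_c^\infty(\R^d)$ equal $1$ on $B_1$. Since $c_r=a(r\,\cdot)$ outside $B_1$, the div--curl lemma gives
\[
\frac{e'\cdot\Gamma(z)e}{v}=\frac1{|B_1|}\int\chi\,\big(Z_r'\cdot c_rZ_r-a(r\,\cdot)Z_r'\cdot Z_r\big)
\longrightarrow(\bar a^+-\bar a)(1-\mu)\,e'\cdot e=P\,e'\cdot e .\qed
\]

\subsection{Asymptotics of the add-one cost}
From now on, $\|\cdot\|_q$ is the norm of $L^q(\Omega\times U,\p\otimes\od x)$. For $x\in U$ and $v>0$, set
\[
G_{L,v}(x):=\frac{T^L_{(Lx,v)}(\bX_L,\bY_L)}{v\vee1},\qquad
\bar G_{L,v}(x):=\frac{\bar Y(x)\cdot\Gamma(Lx,v)\bar X(x)}{v\vee1}.
\]
By Lemma~\ref{lem:T}(3),
\begin{equation}\label{eq:DF}
D_{(Lx,v)}F_L=L^{-d}(v\vee1)\,G_{L,v}(x).
\end{equation}

\begin{lemm}\label{lem:G}
\begin{enumerate}[\rm(1)]
\item $\|G_{L,v}\|_1\le C$. Under Assumption~\ref{ass:V}, also $\|G_{L,v}\|_p\le C$, with $p$ from Proposition~\ref{prop:moment}.
\item If $v_L=o(L^d)$, then $\|G_{L,v_L}-\bar G_{L,v_L}\|_1\to0$.
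\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $\mathcal E(y):=\int_{B_1(y)}(|\bX_L|^2+|\bY_L|^2)$, with balls taken in the metric of $LU$. By Lemma~\ref{lem:T}(1) and Fubini's theorem,
\[
|G_{L,v}(x)|\le\frac C{v\vee1}\int_{B_{r_v+1}(Lx)}\mathcal E .
\]
The right-hand side is the convolution of $\mathcal E$ with a kernel of mass at most $C$. Now use Young's inequality, together with the energy estimate for the first bound and Proposition~\ref{prop:moment} for the second.

(2) Write $v=v_L$ and $z=(Lx,v)$, and note that $r_v=o(L)$. In case [W] let $U':=U$. In case [T], fix a small $\sigma>0$ and let $U'$ consist of the points at distance more than $2\sigma$ from the boundary of the cube. For $x\in U'$ and large $L$, the ball $B(z)$ lies in $LU$. By Fubini's theorem and the stationarity of $\Phi$,
\[
\E\int_{U'}\|\bX_L-\Phi\bar X(x)\|_{B(z)}^2\,\od x
\le2\|X_L-\Phi(L\,\cdot)\bar X\|_2^2+C\sup_{|h|\le r_v/L}\|\bar X(\cdot+h)-\bar X\|^2_{L^2(U)} .
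\]
This tends to zero by Lemma~\ref{lem:two}, and the same holds for $\bY_L$. Lemma~\ref{lem:T}(1) and the Cauchy--Schwarz inequality then give
\[
\E\int_{U'}\Big|G_{L,v}(x)-\frac{T_z^L(\Phi\bar X(x),\Phi\bar Y(x))}{v\vee1}\Big|\,\od x\to0 .
\]
This proves the claim in case [W].

In case [T] we still have to replace $T_z^L$ by $T_z$. By \eqref{eq:E} and Lemma~\ref{lem:T}(1)--(2) with $\rho=\sigma L$, the error at $x\in U'$ is at most
\[
C\|\Phi\|_{B(z)}^2\Big(\frac1{\log(\sigma L/r_v)}+\mathbf 1_{E_{L,\sigma}^c}\Big).
\]
By uniform integrability, its expectation tends to zero uniformly in $x$.

It remains to treat the strip $U\setminus U'$. Its contribution to $\|\bar G_{L,v}\|_1$ is at most $C\sigma$. Its contribution to $\|G_{L,v}\|_1$ is at most $C\,\E\int(|X_L|^2+|Y_L|^2)$, where the integral is over the boundary strip of width $3\sigma$. By Lemma~\ref{lem:two}, the upper limit of this quantity is at most $C\sigma$. Let $\sigma\to0$.
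\end{proof}

By \eqref{eq:DF} and Lemma~\ref{lem:G}(1), $DF_L\in L^1(\p\otimes\lambda)$. Thus \eqref{eq:CO} applies to $F_L$.

\subsection{Proof of Theorem~\ref{thm:stable}}
\textit{Step 1.} Let $q:=2$ if $\alpha=2$, and otherwise choose $q\in(\alpha,p\wedge2)$. In both cases $q<p$. Also $L^db_L^{-q}\to0$; for $\alpha=2$ this uses $V(\infty)=\infty$. Define
\[
R_{L,v}:=G_{L,v}-\frac{v}{v\vee1}\,P\,\bar X\cdot\bar Y .
\]
By Lemma~\ref{lem:G}(1), $R_{L,v}$ is bounded in $L^1$ and in $L^p$, uniformly in $L$ and $v$. For $v\ge1$,
\[
\|R_{L,v}\|_1\le\|G_{L,v}-\bar G_{L,v}\|_1+C\,\E|v^{-1}\Gamma(0,v)-P\,\Id| .
\]
Since $b_L=o(L^d)$, Lemma~\ref{lem:G}(2), Proposition~\ref{prop:CM} and interpolation between $L^1$ and $L^p$ imply that
\begin{equation}\label{eq:eps}
\varepsilon(M):=\limsup_{L\to\infty}\ \sup_{M\le v\le Mb_L}\big(\|R_{L,v}\|_1+\|R_{L,v}\|_q^q\big)\longrightarrow0\qquad\text{as }M\to\infty .
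\end{equation}

\textit{Step 2.} By \eqref{eq:CO} and \eqref{eq:DF}, the difference in \eqref{eq:pathwise} equals $I(K_L)$, where
\[
K_L(y,v):=b_L^{-1}(v\vee1)\,R_{L,v}(y/L)\,\mathbf 1_{LU}(y).
\]
Let $J_L:=\E\int\psi(K_L)\,\od\lambda$. Since $\psi(t)\le2\min\{|t|,|t|^q\}$,
\[
J_L\le2L^d\int_{v\le b_L}\Big(\frac{v\vee1}{b_L}\Big)^q\|R_{L,v}\|_q^q\,\nu(\od v)+2L^d\int_{v>b_L}\frac v{b_L}\|R_{L,v}\|_1\,\nu(\od v).
\]
Fix $M\ge1$. The volumes $v<M$ contribute at most $CM^qL^db_L^{-q}$, which tends to zero. By \eqref{eq:karamata}, the upper limit of the contribution of $M\le v\le Mb_L$ is at most $C\varepsilon(M)$, and that of $v>Mb_L$ is at most $CM^{1-\alpha}$. Letting $M\to\infty$ and using \eqref{eq:eps}, we obtain $J_L\to0$. Lemma~\ref{lem:split} yields \eqref{eq:pathwise}.

\textit{Step 3.} For $h\in L^1(U)\cap L^\infty(U)$ we have $\E e^{iS_L(h)}=\exp\int_U\Psi^L(h(x))\,\od x$. By \eqref{eq:karamata}, $|\Psi^L(t)|\le C(|t|+t^2)$. Dominated convergence shows that $S_L(h)\to\xi_\alpha(h)$ in law. Since $S_L$ is linear, joint convergence follows from the Cram\'er--Wold device. \qed

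\subsection{Proof of Theorem~\ref{thm:gauss}}
(1) \textit{Step 1.} Assumption~\ref{ass:V} holds with $\alpha=2$, so $p>2$. Fix $v$. The distribution of $\bar G_{L,v}$ under $\p\otimes\od x$ does not depend on $L$, and $t\mapsto(|t|\wedge n)^p$ is Lipschitz for each $n$. Hence Lemma~\ref{lem:G} gives $\|\,|\bar G_{L,v}|\wedge n\|_p\le C$ for every $n$, and so $\|\bar G_{L,v}\|_p\le C$. Applying this in case [T] with $\bar X=e_j$ and $\bar Y=e_i$, we find
\[
\big(\E|\Gamma(0,v)|^p\big)^{1/p}\le C(v\vee1).
\]
Thus $\Gamma(0,\cdot)\in L^2(\p\otimes\nu)$, and $Q$ is finite.

For a matrix field $H\in L^1(U)\cap L^2(U)$, let
\[
K_L^H(y,v):=L^{-d/2}\,\mathbf 1_{LU}(y)\,H(y/L):\Gamma(y,v).
\]
By \eqref{eq:iso}, \eqref{eq:CO} and \eqref{eq:DF},
\[
\E\big|L^{d/2}(F_L-\E F_L)-I(K_L^{\bar Y\otimes\bar X})\big|^2\le\int(v\vee1)^2\|G_{L,v}-\bar G_{L,v}\|_2^2\,\nu(\od v).
\]
By interpolation, the norm in the integrand is bounded and tends to zero for each $v$. So the right-hand side tends to zero.

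\textit{Step 2.} By stationarity, $I(K_L^H)$ has variance $\int_UQ(H)$ for every $L$. It remains to show that it is asymptotically Gaussian for every $H$; joint convergence then follows from linearity in $H$.

By \eqref{eq:iso}, the $L^2(\p)$-norm of $I(K_L^H)$ is at most $\|H\|_{L^2(U)}\|\Gamma(0,\cdot)\|_{L^2(\p\otimes\nu)}$. This bound holds for any stationary kernel in place of $\Gamma$, uniformly in $L$. By density, we may therefore assume that $H$ is bounded with bounded support, and that $\Gamma(0,v)$ is a bounded function of $v$ and of the points of $\eta$ with centres in a fixed ball.

Split the integral $I(K_L^H)$ according to the unit lattice cube that contains $y$. This gives $O(L^d)$ centred summands with a fixed finite range of dependence. Each is bounded by $CL^{-d/2}$ times one plus the number of centres in its cube. The sum of their third absolute moments is thus $O(L^{-d/2})$. If the variance is zero, there is nothing to prove. Otherwise, the central limit theorem under local dependence \cite{CS04} applies.

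(2) By \eqref{eq:iso}, \eqref{eq:CO} and Jensen's inequality,
\[
L^d\Var F_L\ge\int(v\vee1)^2\int_U(\E G_{L,v}(x))^2\,\od x\,\nu(\od v).
\]
Lemma~\ref{lem:G}(2), which does not use Assumption~\ref{ass:V}, and Fatou's lemma give
\[
\liminf_{L\to\infty}L^d\Var F_L\ge\iint_U\big(\bar Y\cdot\E\Gamma(0,v)\bar X\big)^2\,\od x\,\nu(\od v).
\]
By Proposition~\ref{prop:CM}, the inner integral is asymptotic to $v^2P^2\int_U(\bar X\cdot\bar Y)^2$ as $v\to\infty$. Hence the right-hand side is infinite. \qed

\appendix

\section{The two-scale expansion}\label{app:two}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Write $c_L:=a_L(L\,\cdot)$ and $\Phi_L:=\Phi(L\,\cdot)$. We have $\E\int_U|(c_L-a(L\,\cdot))\Phi_L|^2\to0$. This is trivial in case [W], and in case [T] it follows from \eqref{eq:E} and stationarity. It suffices to prove the lemma along subsequences on which this integral tends to zero almost surely.

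Fix a typical realization. If $Z$ is a weak limit point of $X_L$, then $Z-g$ is a gradient. Lemma~\ref{lem:H}, applied in the interior of $U$, shows that the fluxes converge weakly to $\bar aZ$. Passing to the limit in \eqref{eq:X} gives $Z=\bar X$. Thus $X_L\wto\bar X$ and $c_LX_L\wto\bar a\bar X$ in $L^2(U)$. Testing \eqref{eq:X} with $X_L-g$, we get
\[
\int_Uc_L|X_L|^2=\int_U\big(c_LX_L\cdot g-f\cdot(X_L-g)\big)\longrightarrow\bar a\int_U|\bar X|^2 .
\]
Let $h$ be a smooth vector field with compact support in the interior of $U$. The div--curl lemma gives $\int c_LX_L\cdot\Phi_Lh\to\bar a\int\bar X\cdot h$ and $\int c_L|\Phi_Lh|^2\to\bar a\int|h|^2$. Therefore
\[
\int_Uc_L|X_L-\Phi_Lh|^2\longrightarrow\bar a\int_U|\bar X-h|^2 .
\]
The left-hand side is uniformly integrable, so its expectation converges too. Since $\E\int_U|\Phi_L(\bar X-h)|^2\le C\|\bar X-h\|_{L^2(U)}^2$, the lemma follows by letting $h\to\bar X$ in $L^2(U)$.
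\end{proof}

\section{Higher integrability of the local energy}\label{app:reg}

Throughout this appendix, Assumption~\ref{ass:V} holds. With $\delta$ from Proposition~\ref{prop:meyers}, fix exponents $p$ and $\gamma$ such that
\begin{equation}\label{eq:exponents}
\max\{\alpha,1+\delta\}<p<\alpha+\delta,\qquad p-\delta<\gamma<\alpha .
\end{equation}
This is possible because $\alpha>1$, and it implies $\gamma>1$.

\subsection{Harmonic approximation}

\begin{lemm}\label{lem:good}
There are $\theta,C>0$ with the following property. Let $y\in LU$ and $\rho\ge1$, with $\rho\le L/8$ in case {\rm[T]}. With probability at least $1-C\rho^{-d(\gamma-1)}$, the ball $B=B_\rho(y)$ is \emph{good}, in the following sense: for every $u\in H^1(B)$ with $\nabla\cdot a_L\nabla u=0$, some harmonic function $h$ on $B_{\rho/2}(y)$ satisfies
\[
\|u-h\|_{B_{\rho/2}(y)}\le C\rho^{-\theta}\|u-(u)_B\|_B .
\]
\end{lemm}

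\begin{proof}
Choose $\gamma'\in(\gamma,\alpha)$ and put $\ell:=\rho^{\gamma/\gamma'}\le\rho$. The bound \eqref{eq:hit} also holds on the torus. Since $\int v^{\gamma'}\nu(\od v)<\infty$, a ball of radius larger than $\ell$ meets $B$ with probability at most
\[
C\rho^d\ell^{-d\gamma'}=C\rho^{-d(\gamma-1)} .
\]
Outside this event, $a_L$ agrees on $B$ with the medium built from the balls of radius at most $\ell$. In both geometries, the restriction of that medium to $B$ has the same law as in the whole space.

The truncated whole-space medium is stationary and has range of dependence $2\ell$. It is isotropic in law, so its homogenized operator is a multiple of the Laplacian. Rescale it by $2\ell$ and apply Proposition~\ref{prop:AKM}, whose constants do not depend on $\ell$, with $R=\rho/(2\ell)=\frac12\rho^{1-\gamma/\gamma'}$. The required approximation holds with $\theta=\theta_0(1-\gamma/\gamma')$, except with probability at most $2e^{-R/C}\le C\rho^{-d(\gamma-1)}$.
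\end{proof}

\subsection{A local estimate}
Fix a dyadic number $m\ge2+\sqrt d$.

\begin{lemm}\label{lem:local}
There are $r_0,C\ge1$ with the following property. Let $Q_0$ be a cube with centre $y_0$ and dyadic side length $R\ge r_0$, and put $B^*:=B_{3mR}(y_0)$. In case {\rm[T]} assume that $3mR\le L/8$. Suppose that, for a deterministic $K>0$,
\[
\|\bX_L\|_{B^*}+R\Lip_{B^*}(\mathbf f)+R\Lip_{B^*}(\mathbf g)\le K\qquad\text{almost surely}.
\]
Then $\mathcal E(y):=\int_{B_1(y)}|\bX_L|^2$ satisfies $\E\fint_{Q_0}\mathcal E^p\le CK^{2p}$.
\end{lemm}

\begin{proof}
By homogeneity we take $K=1$. The dyadic number $r_0$ is chosen in Step 2. Call a dyadic subcube $Q$ of $Q_0$, with side $s\ge r_0$ and centre $y_Q$, \emph{bad} if $s=r_0$ or if $B_{ms}(y_Q)$ is not good. The maximal bad cubes partition $Q_0$. In Steps 1 and 2 we fix one of them, with side $s$ and centre $y$.

\textit{Step 1.} On $B^*$ we can write $\bX_L=\nabla u+\mathbf g-\mathbf g(y)$, where
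\[
-\nabla\cdot a_L\nabla u=\nabla\cdot k,\qquad k:=a_L(\mathbf g-\mathbf g(y))+\mathbf f-\mathbf f(y),\qquad|k(x)|\le C|x-y|/R .
\]
For $r\le2mR$ define
\[
\osc(r):=\frac1r\|u-(u)_{B_r(y)}\|_{B_r(y)},\qquad\exc(r):=\frac1r\min_{l\text{ affine}}\|u-l\|_{B_r(y)} .
\]
Let $O$ be the maximum of $\osc(r)$ over dyadic $r\in[s,2mR]$.

Let $r\in[2s,R]$ be dyadic, and let $y'$ be the centre of the ancestor of side $r$ of our cube. By maximality, $B':=B_{mr}(y')$ is good. By the choice of $m$,
\[
B_r(y)\subset B_{mr/2}(y'),\qquad B'\subset B_{2mr}(y)\subset B^* .
\]
Let $u'$ be the $a_L$-harmonic function in $B'$ with the boundary values of $u$. The energy estimate and Poincar\'e's inequality give $\|u-u'\|_{B'}\le Cr^2/R$. Since $B'$ is good, there is a harmonic function $h$ on $B_r(y)$ with
\[
r^{-1}\|u-h\|_{B_r(y)}\le C(r^{-\theta}O+r/R).
\]
For $\tau\le\frac12$, interior estimates show that the excess of $h$ at radius $\tau r$ is at most $C\tau$ times its excess at radius $r$. Fixing a small dyadic $\tau=\tau(d)$, we conclude that
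\begin{equation}\label{eq:step}
\exc(\tau r)\le\tfrac12\exc(r)+C(r^{-\theta}O+r/R)\qquad\text{for dyadic }r\in[2s,R].
\end{equation}

\textit{Step 2.} By Poincar\'e's inequality and the hypothesis, $\exc(r)\le\osc(r)\le C$ for $r\in[\tau R,2mR]$. Let $\Sigma$ be the sum of $\exc(r)$ over dyadic $r\in[s,R]$. Summing \eqref{eq:step} gives
\[
\Sigma\le C+Cr_0^{-\theta}O .
\]
Let $l_r$ be the optimal affine function at radius $r$. Then
\[
|\nabla l_r-\nabla l_{2r}|\le C\exc(2r),\qquad|\nabla l_R|\le C,\qquad\osc(r)\le\exc(r)+|\nabla l_r| .
\]
Hence $O\le C(1+\Sigma)\le C+Cr_0^{-\theta}O$, with $C$ independent of $r_0$. We fix $r_0$ so large that the last term can be absorbed, and obtain $O\le C$.

In particular, $\osc(2ms)\le C$. Caccioppoli's inequality and Proposition~\ref{prop:meyers} now yield
\begin{equation}\label{eq:onbad}
\fint_{B_{ms/2}(y)}|\bX_L|^{2+2\delta}\le C .
\end{equation}

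\textit{Step 3.} Let $Q$ be a maximal bad cube of side $s$. The ball in \eqref{eq:onbad} contains $Q+B_1$. Therefore $\mathcal E\le Cs^d$ on $Q$ and $\int_Q\mathcal E^{1+\delta}\le C|Q|$, so that
\[
\int_Q\mathcal E^p\le C|Q|\,s^{d(p-1-\delta)} .
\]
By Lemma~\ref{lem:good}, a given dyadic cube of side $s$ is bad with probability at most $Cs^{-d(\gamma-1)}$. Summing over all dyadic subcubes gives
\[
\E\fint_{Q_0}\mathcal E^p\le C\sum_{s\ge r_0\text{ dyadic}}s^{-d(\gamma-1)}s^{d(p-1-\delta)}=C\sum_{s\ge r_0\text{ dyadic}}s^{d(p-\delta-\gamma)} .
\]
The series converges by \eqref{eq:exponents}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:moment}}
We have the deterministic bounds $\int_{LU}|\bX_L|^2\le CL^d$ and $\Lip(\mathbf f)+\Lip(\mathbf g)\le C/L$. In case [T], cover the torus by boundedly many admissible cubes of side $R\asymp L$, and apply Lemma~\ref{lem:local} with $K=C$.

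In case [W], let the data be supported in $B_A$ with $A\ge1$. The region $|y|\le4AL$ is treated in the same way. For $j\ge2$, cover the shell $2^jAL\le|y|\le2^{j+1}AL$ by boundedly many cubes of side $R\asymp2^jL$ whose balls $B^*$ do not meet $B_{AL}$. On these cubes Lemma~\ref{lem:local} applies with $K^2=C2^{-jd}$. The shell therefore contributes at most $CL^d2^{jd(1-p)}$ to $\E\int\mathcal E^p$. Since $p>1$, these bounds sum to at most $CL^d$. \qed

\end{document}
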